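\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\G{{\mathbf G}}
\def\U{{\mathrm U}}
\def\T{{\mathrm T}}
\def\H{{\mathrm H}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\OO{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\XX{{\mathcal X}}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}
\def\ee{{\mathbf e}}
\def\Hdg{\mathrm{Hdg}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\Fil{\mathrm{Fil}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title[Superelliptic jacobians of arbitrary exponent]{Hodge groups of superelliptic jacobians\\ of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

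\begin{document}
\maketitle

\section{Introduction}

Fix an integer $n\ge3$. Let $f(x)\in\C[x]$ be a separable polynomial of degree $n$ and let $m\ge2$ be an integer, which need not be a prime power or prime to $n$. Let $C_{f,m}$ be the smooth projective model of $y^m=f(x)$ and let $\delta$ be its automorphism $(x,y)\mapsto(x,\zeta_my)$, where $\zeta_m=e^{2\pi i/m}$. The identity component of the kernel of the $m$th cyclotomic polynomial in $\delta$ is an abelian subvariety $J^{(f,m)}$ of the jacobian $J(C_{f,m})$. It has multiplication by $\Q(\zeta_m)$, and $J(C_{f,m})$ is isogenous to the product of the $J^{(f,e)}$ over the divisors $e>1$ of $m$.

We identify nonzero elements of $\Q/\Z$ with rational numbers in $(0,1)$. For $\alpha=a/m$, let $V_\alpha\subset\H^1(C_{f,m},\C)$ be the subspace on which $\delta$ acts as on $y^{-a}$. Its dimension $d_\alpha$ is $n-2$ if $n\alpha\in\Z$ and $n-1$ otherwise. Its holomorphic part has the basis
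$$x^{j-1}dx/y^a,\qquad 1\le j\le n_\alpha:=\lceil n\alpha\rceil-1 .$$
We call $e>2$ \emph{definite} if $n_\alpha\in\{0,d_\alpha\}$ for all $\alpha$ of order $e$. By Lemma \ref{units}, this happens only when $(n,e)$ is one of
$$(3,3),\ (3,4),\ (4,4),\ (3,6),\ (4,6),\ (5,6),\ (6,6),\ (3,10).$$
For $e>2$ let $\U_e$ be the $\Q$-torus defined by $z\bar z=1$ in $\Q(\zeta_e)$. Let $L_e$ be the unitary group of the Hermitian $\Q(\zeta_e)$-space $\H^1(J^{(f,e)},\Q)$ if $e$ is not definite, and its center $\U_e$ if $e$ is definite. Let $L_2$ be the symplectic group of $\H^1(J^{(f,2)},\Q)$. The Hodge group sits in the diagram
$$\Hdg(J(C_{f,m}))\subset\prod_{e\mid m,\ e>1}L_e\ \xrightarrow{\ \det\ }\prod_{e\mid m,\ e>2}\U_e .$$

Xue and Zarhin \cite{XZ1} studied the case where $m=q>2$ is a power of a prime not dividing $n$. They proved that the center of $\Hdg(J^{(f,q)})$ always has dimension at least $\varphi(q)/2$. They also proved that it equals $\U_q$ when the Galois group of $f$ is $\Sn$ with $n\ge4$ or $\An$ with $n\ge5$. Under additional congruence conditions on $n$ the Hodge group is all of $L_q$ \cite{XZ2,Xue}; for $q=2$ see \cite{Z2}. These results rest on Zarhin's computation of endomorphism rings (see \cite{Z3}), in which the Galois group of $f$ acts on the $(1-\zeta_q)$-torsion. When $m$ has two prime factors, $1-\zeta_m$ is a unit and this torsion disappears. For such $m$ one knows the structure of the Tate modules if $(m,n)=1$ \cite{WXY}, and the monodromy of the universal family on each $V_\alpha$ \cite{Rohde,SpT}. However, monodromy gives information about polynomials over $\Q$ only outside a thin set that depends on $m$.

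We determine the center, and indeed the whole Hodge group, for all exponents at once. The first step is to find the torus that replaces $\U_q$. Put $m'=m/(m,n)$. Let $\XX_{m,n}$ be the set of odd primitive Dirichlet characters $\chi$ of conductor $k\mid m$ that satisfy one of the following conditions.
\begin{itemize}
\item[(a)] $k\nmid m'$, and $\chi(p)\ne1$ for all primes $p\mid m$.
\item[(b)] $k\mid m'$, $\chi(p)\ne1$ for all primes $p\mid m'$, and either $n\nmid m$ or some prime divisor of $m$ does not divide $m'$.
\end{itemize}
The complexified Lie algebra of $\U_m$ is the space of odd functions on $(\Z/m\Z)^*$. We write $\T_{m,n}\subset\U_m$ for the subtorus whose complexified Lie algebra is spanned by $\XX_{m,n}$.

\begin{thm}\label{torus}
Let $m\ge3$, and let $f\in\C[x]$ be any separable polynomial of degree $n$. The torus $\widetilde\T_{m,n}=\det(\Hdg(J(C_{f,m})))$ depends only on $m$ and $n$. It has dimension $\varphi(m)/2$, and its projection to $\U_m$ is $\T_{m,n}$. In particular, the centers of $\Hdg(J(C_{f,m}))$ and $\Hdg(J^{(f,m)})$ have dimensions at least $\varphi(m)/2$ and $\#\XX_{m,n}$ respectively.
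\end{thm}

\begin{ex}
Let $(m,n)=1$. Then $\T_{m,n}=\U_m$ if and only if, for each prime $p\mid m$, the number $-1$ is a power of $p$ modulo the prime-to-$p$ part of $m$. This holds for prime powers and for $m=15$. It fails for $m=14$.
\end{ex}

Let $\G_{f,m}$ be the identity component of $\det^{-1}(\widetilde\T_{m,n})\subset\prod L_e$; for $m=2$ it is $L_2$. This group contains $\Hdg(J(C_{f,m}))$, and its dimension depends only on $m$ and $n$. Here is our main result.

\begin{thm}\label{main}
Order the monic polynomials $f\in\Z[x]$ of degree $n\ge3$ by the largest absolute value of a coefficient. If $f$ lies outside a set of density zero, then for \textbf{every} $m\ge2$
$$\Hdg(J(C_{f,m}))=\G_{f,m},$$
and $J(C_{f,m})$ satisfies the Mumford--Tate conjecture.

In particular, for these $f$ and every $m\ge3$, both bounds of Theorem \ref{torus} are attained, and the center of $\Hdg(J^{(f,m)})$ has identity component $\T_{m,n}$. If $m$ is not definite, then $\Hdg(J^{(f,m)})=\{g\in L_m\mid\det g\in\T_{m,n}\}$.
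\end{thm}

We do not describe the exceptional set in Theorem \ref{main}. For trinomials, however, we have a criterion that can be checked by hand. It involves a constant $N_0(n)$ from Lemma \ref{mult}, which is $0$ for $n\ge7$.

\begin{thm}\label{tri}
Let $f=x^n+Ax+B\in\Z[x]$, and suppose that a prime $\ell>2n$ divides each of $A$ and $B$ exactly once.
\begin{itemize}
\item[(i)] For every $m\ge3$, the center of $\Hdg(J^{(f,m)})$ lies in $\U_m$ and has identity component $\T_{m,n}$.
\item[(ii)] Suppose also that $\Gal(f/\Q)=\Sn$ and that a prime $\ell'>\max(2n,N_0(n))$ divides the discriminant of $f$ exactly once. Then the conclusions of Theorem \ref{main} hold for $f$ and every $m\ge2$.
\end{itemize}
\end{thm}

\begin{ex}
The discriminant of $x^7+17x+17$ is $-17^6\cdot5\cdot323339$. The last factor is squarefree and has no prime divisor below $70$. The Galois group is transitive and contains a transposition, so it is $\mathbf S_7$. Thus Theorem \ref{tri} gives the Hodge group of the jacobian of $y^m=x^7+17x+17$ for all $m$.
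\end{ex}

One might hope that the Galois hypothesis of \cite{XZ1} is enough for every exponent. In fact it fails for each $m$ that is not a prime power.

\begin{thm}\label{counter}
Let $m=m_1m_2$ with $2\le m_1<m_2$ and $(m_1,m_2)=1$, and let $n>\max(6,(m_1-1)^2m_2)$. There is a polynomial $f\in\Q[x]$ of degree $n$ with Galois group $\Sn$ such that $J^{(f,m)}$ is not simple and the identity component of the center of $\Hdg(J^{(f,m)})$ does not lie in $\U_m$.
\end{thm}

\begin{rem}
When $\Hdg(J^{(f,m)})$ is the full unitary group, all Hodge classes on powers of $J^{(f,m)}$ are polynomials in divisor classes \cite{Ribet}. The recent preprint \cite{OA} proves the Hodge conjecture for all powers of the jacobian of a Hodge-generic abelian cover. Granting that result, the Hodge and Tate conjectures hold for all powers of the jacobians in Theorems \ref{main} and \ref{tri}(ii). We do not use it below.
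\end{rem}

The main difficulty is to rule out extra endomorphisms for infinitely many $m$ by finitely many conditions on $f$. We work at a single prime $\ell$. If $\ell\nmid m$, we follow the crystalline Frobenius along the digits of $a/m$ in base $\ell$. If $\ell\mid m$, we use the stable reduction, whose components are indexed by the critical points of $f$.

Several ingredients come from earlier work. Computing the center by traces and odd characters is the method of \cite{XZ1}. Stable reductions of the kind we need appear in \cite{CM,LM}. The comparison of Hodge filtrations inside crystalline cohomology follows \cite{BO,MP}. The use of a simple prime factor of the discriminant follows \cite{Hall}. Theorem \ref{counter} is modeled on Zariski's sextic with six cusps and on Oka's curves \cite{Oka}.

Section \ref{lie} reduces the problem to one about endomorphisms. In Section \ref{proofs} we deduce the last three theorems from three local propositions. Theorem \ref{torus} is proved in Section \ref{fourier}, which is independent of the other sections. The local propositions are proved in Sections \ref{good}, \ref{wild} and \ref{explicit}.

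\section{Multiplicities and Lie algebras}\label{lie}

We write $\|x\|$ for the distance from $x$ to $\Z$. The letter $u$ denotes an integer prime to the orders of the fractions under consideration. Note that $0<n_\alpha<d_\alpha$ if and only if $\|\alpha\|>1/n$.

\begin{lem}\label{units}
\begin{itemize}
\item[(i)] The maximum of $\|\alpha\|$ over all $\alpha$ of order $e\ge2$ exceeds $1/3$, except that it equals $1/3$, $1/4$, $1/6$, $3/10$ for $e=3,4,6,10$.
\item[(ii)] Every open subinterval of $(0,1)$ contains an element of order $e$ once $e$ is large enough.
\item[(iii)] If $e$ has a prime factor $\ell>2n$, then $n_\alpha=1$ for some $\alpha$ of order $e$.
\end{itemize}
\end{lem}

\begin{proof}
For $e>2$ the maximum in (i) is $\frac12-\frac1{2e}$, $\frac12-\frac1e$ or $\frac12-\frac2e$, according as $e$ is odd, divisible by $4$, or neither. By inclusion--exclusion, an interval of length $t$ contains at least $t\varphi(e)-2^{\omega(e)}$ elements of order $e$, where $\omega(e)$ is the number of prime factors. This gives (ii). Finally, all but at most one of the $\ell$ points $1/e+j/\ell$ have order $e$, and at least two of them lie in $(1/n,2/n)$.
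\end{proof}

\begin{lem}\label{mult}
There is a constant $N_0=N_0(n)$, equal to $0$ for $n\ge7$, with the following property. Suppose that the order of $\alpha$ exceeds $N_0$ and is not definite, that $d_\alpha=d_{\alpha'}=d$, and that $n_{u\alpha}\equiv n_{u\alpha'}\pmod d$ for all $u$. Then $\alpha'=\pm\alpha$.
\end{lem}

\begin{proof}
If $d=n-2$, then $n_\alpha=n\alpha-1$ and the claim is clear. Let $d=n-1$. The points $j/n$ with $0<j<n$ cut $\R/\Z$ into the long arc $\|x\|<1/n$ and $n-2$ open arcs of length $1/n$. The hypothesis says that $u\alpha$ and $u\alpha'$ always lie in the same arc.

Let $n\ge7$. Then $\|u(\alpha-\alpha')\|<2/7<3/10$ for all $u$, so $\alpha-\alpha'$ has order $1$, $4$ or $6$. In the last two cases $\|u(\alpha-\alpha')\|>1/n$. Hence every $u\alpha$ lies in the long arc and the order of $\alpha$ is definite, which is excluded.

For $n\le6$, suppose that there are counterexamples $P_r=(\alpha_r,\alpha'_r)$ in which the order of $\alpha_r$ tends to infinity. Let $\nu_r$ be the uniform probability measure on $\{uP_r\}\subset(\R/\Z)^2$. Passing to a subsequence, we may assume that $\nu_r$ converges to a measure $\nu$, and that for each $k\in\Z^2$ the element $k\cdot P_r$ is either eventually constant or has order tending to infinity. The $k$ of the first kind form a saturated subgroup $\Lambda$ with $(1,0)\notin\Lambda$.

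If $k\cdot P_r$ has order $N$, the $k$th Fourier coefficient of $\nu_r$ has absolute value at most $1/\varphi(N)$. So $\nu$ is invariant under the nontrivial subtorus $\Lambda^\perp$. Its support therefore contains a coset of $\Lambda^\perp$, and this coset misses the open set
$$\{\|x\|<1/n<\|x'\|\}\cup\{\|x'\|<1/n<\|x\|\}.$$
The coset must be a circle $t\mapsto(x_0+it,x_0'+jt)$ with $i\ne0$ and $(i,j)=1$.

If $j=0$, then $\alpha'_r$ is eventually constant and $x_0'=u\alpha'_r$ for some $u$. Thus $\|x_0'\|\ne1/n$ and the circle meets the open set. So $j\ne0$, and the conditions $\|x_0+it\|<1/n$ and $\|x_0'+jt\|<1/n$ define the same union of arcs. Counting the arcs gives $|i|=|j|=1$, and comparing their midpoints shows that the circle is $x'=\pm x$. The eventual value of $\alpha'_r\mp\alpha_r$ is then $0$, a contradiction.
\end{proof}

\begin{sect}\label{facts}
Let $f\in\Z[x]$ be monic and separable. Fix a prime $p$ and an isomorphism $\C_p\cong\C$. Let $\g\subset\End(\H^1(C_{f,m},\C))$ be the complexified Lie algebra of the image of $\Gal(\bar\Q/\Q)$ acting on $p$-adic cohomology, and put $\g^{ss}=[\g,\g]$. We use the following facts.

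(F1) The action of $\g$ is semisimple, with centralizer $\End^0(J(C_{f,m}))\otimes\C$ \cite{Faltings}. The algebra $\g$ contains the scalars \cite{Bog} and lies in the complexified Lie algebra of the Mumford--Tate group \cite{Deligne}. The Mumford--Tate conjecture asserts that the two algebras are equal; if this holds for one $p$, it holds for all $p$ \cite{LP}.

(F2) For each $u$, the algebra $\g$ contains an idempotent $\theta_u$ of rank $n_{u\alpha}$ on each $V_\alpha$. One such operator comes from the Hodge--Tate decomposition \cite{Sen}. The others are its Galois conjugates, since $\Gal(\bar\Q/\Q)$ permutes the $V_\alpha$ through the cyclotomic character.

(F3) Suppose that an odd prime $\ell'\nmid pm$ divides the discriminant of $f$ exactly once. Then some element $\gamma$ of an inertia group at $\ell'$ acts on each $V_{a/m}$ as a pseudoreflection with determinant $-\zeta^a$, where $\zeta$ is a primitive $m$th root of unity. Indeed, $f$ meets the discriminant divisor transversally at $\ell'$. By Abhyankar's lemma, inertia acts through the local monodromy around that divisor. This monodromy is a half twist of two roots, whose action is computed in \cite{McM}.

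Let $D(f,e)$ be the centralizer of $\Q(\zeta_e)$ in the algebra $\End^0(J^{(f,e)})$ of geometric endomorphisms. Put $\s_\alpha=\mathfrak{sl}(V_\alpha)$ for $\alpha\ne1/2$, and $\s_{1/2}=\mathfrak{sp}(V_{1/2})$. For $\alpha,\alpha'$ whose orders are not definite, consider two conditions, neither of which depends on the common denominator $m$.
\begin{itemize}
\item[(I)] The image of $\g^{ss}$ in $\End(V_\alpha)$ is $\s_\alpha$.
\item[(II)] If the $\g^{ss}$-modules $V_\alpha$ and $V_{\alpha'}$ are isomorphic, then $\alpha'=\pm\alpha$.
\end{itemize}
\end{sect}

\begin{lem}\label{onefactor}
Suppose that $e$ is not definite and $D(f,e)=\Q(\zeta_e)$. Suppose also that either $n_\alpha=1$ for some $\alpha$ of order $e$, or an odd prime $\ell'\nmid pe$ divides the discriminant of $f$ exactly once. Then {\rm(I)} holds for all $\alpha$ of order $e$.
\end{lem}

\begin{proof}
By Galois conjugation it is enough to treat one $\alpha$. By (F1), $\g^{ss}$ acts irreducibly on $V_\alpha$. We use two results on irreducible semisimple subalgebras of $\mathfrak{sl}_d$ \cite[Ch.~1]{Katz}. First, such a subalgebra is $\mathfrak{sl}_d$ if it contains $\mathrm{diag}(d-1,-1,\dots,-1)$. Second, if it is normalized by a pseudoreflection $\gamma$, then it is $\mathfrak{sl}_d$ when $\det\gamma\ne\pm1$, and it is $\mathfrak{sl}_d$ or $\mathfrak{sp}_d$ when $\det\gamma=1$. Now apply (F2) or (F3). In (F3) the determinant is never $-1$, and it is $1$ only for $\alpha=1/2$.
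\end{proof}

\begin{lem}\label{twofactors}
If {\rm(I)} holds for $\alpha$ and $\alpha'$, and one of them has order greater than $N_0$, then {\rm(II)} holds for $\alpha,\alpha'$.
\end{lem}

\begin{proof}
The center of $\g$ acts by scalars on both spaces. An isomorphism of $\g^{ss}$-modules therefore matches the two restrictions of $\theta_u$ up to adding a scalar. So they have the same rank or are both scalar, and Lemma \ref{mult} applies.
\end{proof}

\begin{prop}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(a)] {\rm(I)} and {\rm(II)} hold for all $\alpha,\alpha'$ whose orders divide $m$ and are not definite.
\item[(b)] $\dim\g\ge1+\dim\G_{f,m}$.
\item[(c)] $\Hdg(J(C_{f,m}))=\G_{f,m}$, and $J(C_{f,m})$ satisfies the Mumford--Tate conjecture.
\end{itemize}
\end{prop}

\begin{proof}
By (F1), (b) and (c) are equivalent. The derived algebra of $\G_{f,m}$ over $\C$ is $\bigoplus\s_\alpha$, with one summand for each set $\{\pm\alpha\}$ of non-definite order. So (c) implies (a).

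Assume (a). Each $\s_\alpha$ is the image of a single simple ideal of $\g^{ss}$. An isomorphism $\s_\alpha\cong\s_{\alpha'}$ carries $V_\alpha$ to $V_{\alpha'}$ or to its dual $V_{-\alpha'}$. By (II), different sets $\{\pm\alpha\}$ therefore come from different ideals, and $\g\supset\bigoplus\s_\alpha$. In addition, $\g$ contains the scalars and the traceless operators $\frac12-\theta_u$. The traces of the latter on the $V_\alpha$ span the Lie algebra of $\widetilde\T_{m,n}$ (Section \ref{fourier}). This proves (b).
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{sect}
For a monic $f$ of degree $n$ over a field $k$, put
$$R=k[x]/(fk[x]+k),\qquad I_c=\int_0^xf(t)^c\,dt\quad(c=0,1,2,\dots).$$
The vector space $R$ has dimension $n-1$. The polynomial $I_c$ is defined if $k$ has characteristic $0$ or greater than $nc+1$. We say that $n$ vectors of $R$ are \emph{in general position} if any $n-1$ of them form a basis.
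\end{sect}

\begin{lem}\label{position}
There are a set $\CC$ of $n$ nonnegative integers and a monic $f\in\R[x]$ of degree $n$ such that the classes of the $I_c$, $c\in\CC$, are in general position in $R$.
\end{lem}

\begin{proof}
Choose $f$ with real roots $\rho_1<\dots<\rho_n$ such that the maxima $\lambda_i$ of $|f|$ on the intervals $[\rho_i,\rho_{i+1}]$ are distinct. The functionals $q\mapsto q(\rho_{i+1})-q(\rho_i)$ are coordinates on $R$. The $i$th coordinate of $I_c$ has absolute value $(\lambda_i+o(1))^c$. Hence every hyperplane contains only finitely many $I_c$, and we can choose the elements of $\CC$ one after another.
\end{proof}

Fix such a set $\CC$ and put $\ell_0=n(2+\max\CC)$.

\begin{defn}
A prime $\ell>\ell_0$ is \emph{admissible} for a monic $f\in\Z[x]$ of degree $n$ if the following hold.
\begin{itemize}
\item[(A1)] Modulo $\ell$, the polynomial $f$ is separable and the $I_c$, $c\in\CC$, are in general position in $R$.
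\item[(A2)] The derivative $f'$ is irreducible modulo $\ell$.
\item[(A3)] As $\beta$ runs over the roots of $f'$ in $\bar\Q_\ell$, the numbers $f(\beta)^{\ell^{n-1}-1}$ are distinct modulo $\ell^2$.
\end{itemize}
\end{defn}

The next three statements are proved in Sections \ref{good}--\ref{explicit}.

\begin{prop}\label{Pgood}
For each prime $\ell>\ell_0$ there is a number $m_0$, depending only on $n$ and $\ell$, such that $D(f,m)=\Q(\zeta_m)$ whenever $f$ satisfies {\rm(A1)}, $\ell\nmid m$ and $m>m_0$.
\end{prop}

\begin{prop}\label{Pwild}
Suppose that $\ell$ is admissible for $f$, or that $f$ and $\ell$ are as in Theorem \ref{tri}. Then $D(f,m)=\Q(\zeta_m)$ whenever $\ell\mid m$.
\end{prop}

\begin{prop}\label{Ptri}
Let $f$ and $\ell$ be as in Theorem \ref{tri}. Then $D(f,m)=\Q(\zeta_m)$ whenever $\ell\nmid m$ and $m\ge3$ is not definite.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tri}]
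(i) The center lies in $\U_m$. This is clear if $m$ is definite. Otherwise Propositions \ref{Pwild} and \ref{Ptri} give $D(f,m)=\Q(\zeta_m)$, and the center lies in the unit group of $D(f,m)$ and preserves the polarization. On $\U_m$ the determinant is a power map, which carries each subtorus onto itself. By Theorem \ref{torus}, the identity component of the center is $\T_{m,n}$.

(ii) We also have $D(f,2)=\Q$. For $n\ge5$ this is the main theorem of \cite{Z1}. For $n\le4$ the jacobian is an elliptic curve with multiplicative reduction at $\ell'$. Take $p\ne\ell'$. Lemma \ref{onefactor} gives (I) for every non-definite order $e$; when $\ell'\mid e$ we use Lemma \ref{units}(iii).

Lemma \ref{twofactors} gives (II) unless both orders are at most $N_0$. In that case they are prime to $\ell'$, and (F3) applies. If $\mathrm{Hom}_{\g^{ss}}(V_\alpha,V_{\alpha'})\ne0$, it is a line stable under $\gamma$. So the spectra $(1,\dots,1,-\zeta^a)$ and $(1,\dots,1,-\zeta^{a'})$ of $\gamma$ on the two spaces are proportional, up to order. This forces $\alpha'=\pm\alpha$. Proposition \ref{criterion} finishes the proof.
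\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. For a fixed $M$, the conditions of Proposition \ref{criterion} hold with $m=M$ for all $f$ outside a set of density zero.}

The polynomial $x^n-ntx+(n-1)t$ has Galois group $\Sn$ over $\Q(t)$, and its discriminant is $\pm n^n(n-1)^{n-1}t^{n-1}(t-1)$. Choose large primes $\ell\ne\ell'$. By Hilbert's irreducibility theorem, some integer $t$ with $t\equiv\ell\pmod{\ell^2}$ and $t\equiv1+\ell'\pmod{\ell'^2}$ gives a trinomial $f_0$ as in Theorem \ref{tri}(ii).

Let $\Pi$ be the image of the arithmetic fundamental group of the space of monic separable polynomials, acting on the $p$-adic cohomology of the family $C_{f,M}$. It contains a conjugate of the Galois image for $f_0$, so $\dim\Pi\ge1+\dim\G_{f_0,M}$. For $f$ outside a thin set the Galois image is all of $\Pi$, and thin sets have density zero \cite[\S\S10.6, 13.1]{Serre}. This gives condition (b).

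\emph{Step 2. For all large $\ell$, at least a proportion $1/(3n)$ of the classes of $f$ modulo $\ell^2$ are admissible.}

Condition (A1) says that a fixed nonzero polynomial in the coefficients of $f$ does not vanish modulo $\ell$. It fails for a proportion $O(1/\ell)$. The proportion satisfying (A2) tends to $1/(n-1)$. Given (A1) and (A2), condition (A3) says that the residue of
$$\bigl(f(\beta)^{\ell^{n-1}-1}-1\bigr)/\ell$$
generates the field $\F_\ell(\beta)$. Replacing $f$ by $f+\ell P$ with $\deg P<n$ changes this residue by $-P(\beta)/f(\beta)$. The residue is therefore equidistributed in $\F_\ell(\beta)$, and (A3) holds for at least half of the lifts.

\emph{Step 3.} Let $\varepsilon>0$. By Step 2 and the Chinese remainder theorem there is an $X$ such that the $f$ with no admissible prime below $X$ have density less than $\varepsilon$. By Propositions \ref{Pgood} and \ref{Pwild} there is an $N\ge N_0$, depending only on $n$ and $X$, such that every other $f$ has $D(f,e)=\Q(\zeta_e)$ for all $e>N$. By Lemma \ref{units}(ii) we may assume that each $e>N$ is the order of some $\alpha$ with $n_\alpha=1$.

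For these $f$, Lemma \ref{onefactor} gives (I) for all orders greater than $N$. Discard the set of density zero given by Step 1 for $M=N!$. Then (I) and (II) hold for orders at most $N$, and Lemma \ref{twofactors} gives (II) for all remaining pairs. So Proposition \ref{criterion} applies to every $m$. The set of $f$ for which the theorem fails thus has upper density at most $\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $k=\lceil n/m\rceil$ and $j=n-k(m_1-1)m_2$. Clearly $j\le km_2$. Also $j\ge1$: this follows from the hypothesis on $n$ if $k<m_1$, and from $k(m-m_2)\le km-m<n$ if $k\ge m_1$.

Let $b=x^{km_1}+1$, and let $w_0=b^{m_2/m_1}=x^{km_2}+\cdots\in\Q((1/x))$. Let $a_0$ be the polynomial part of $w_0$ plus $x^j$. In the product
$$a_0^{m_1}-b^{m_2}=\prod_{\xi^{m_1}=1}(a_0-\xi w_0)$$
one factor has degree $j$ and the others have degree $km_2$, so the product has degree $n$. It follows that the curve $(w+a_0(x))^{m_1}=b(x)^{m_2}$ in the $(x,w)$-plane has degree $n$. It is absolutely irreducible, because $b$ is separable and $(m_1,m_2)=1$. The monodromy group of a general line section of an irreducible plane curve is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. By Hilbert's theorem there are $r,s\in\Q$ such that, with $a=a_0+rx+s$, the polynomial
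$$f=a^{m_1}-b^{m_2}$$
has degree $n$ and Galois group $\Sn$.

The functions $X=a/y^{m_2}$ and $Y=b/y^{m_1}$ map $C_{f,m}$ onto the curve $X^{m_1}-Y^{m_2}=1$. The automorphism $\delta$ descends to a generator of the group $\mu_{m_1}\times\mu_{m_2}$ acting on that curve. Each faithful character of this group occurs exactly once in its first cohomology. Hence every $V_\alpha$ with $\alpha$ of order $m$ contains a line stable under the Hodge group, and $J^{(f,m)}$ has a factor of dimension $\varphi(m)/2$.

The derived group acts trivially on these lines. If the identity component of the center lay in $\U_m$, each element of the Lie algebra of the Hodge group would act on the line in $V_\alpha$ by the average of its eigenvalues on $V_\alpha$. For the Hodge operator, whose eigenvalues are $\pm\frac12$, this gives $n_\alpha\in\{0,d_\alpha\}$. So $m$ would be definite, which is impossible for $n>6$.
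\end{proof}

\section{Fourier coefficients}\label{fourier}

\begin{proof}[Proof of Theorem \ref{torus}]
Put $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. The Hodge operator, equal to $-\frac12$ on $\H^{1,0}$ and to $\frac12$ on $\H^{0,1}$, has trace
$$h(\alpha)=d_\alpha/2-n_\alpha=((n\alpha))-n((\alpha))$$
on $V_\alpha$. The Lie algebra of $\widetilde\T_{m,n}$ is the smallest $\Q$-subspace of $\bigoplus_e\Q(\zeta_e)$ whose complexification contains $h$. That complexification is spanned by the functions $\alpha\mapsto h(u\alpha)$ \cite[\S\S2--3]{XZ1}. It is a cyclic $(\Z/m\Z)^*$-module of odd functions, so each odd character occurs in it at most once.

Let $\chi$ be an odd primitive character of conductor $k\mid m$. Put
$$S_m(\chi)=\sum_{a\in(\Z/m\Z)^*}\chi(a)h(a/m).$$
We claim that $S_m(\chi)\ne0$ exactly when $\chi\in\XX_{m,n}$. We use the classical formula \cite[Ch.~4]{Wash}
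$$\sum_{a\in(\Z/m\Z)^*}\chi(a)((a/m))=B_{1,\chi}\prod_{p\mid m}(1-\chi(p)),\qquad B_{1,\chi}\ne0 .$$
Write $n/m=n'/m'$ in lowest terms. The function $((na/m))$ depends only on $a$ modulo $m'$. If $k\nmid m'$, it contributes nothing, and
$$S_m(\chi)=-nB_{1,\chi}\prod_{p\mid m}(1-\chi(p)).$$
If $k\mid m'$, let $P$ be the set of primes dividing $m$ but not $m'$. Since $\varphi(m)/\varphi(m')=(m,n)\prod_{p\in P}(1-1/p)$, we obtain
$$S_m(\chi)=(m,n)B_{1,\chi}\prod_{p\mid m'}(1-\chi(p))\cdot
\Bigl[\bar\chi(n')\prod_{p\in P}\Bigl(1-\frac1p\Bigr)-n'\prod_{p\in P}(1-\chi(p))\Bigr].$$
Suppose that $P$ is not empty. The first term in the bracket has the largest prime of $P$ in its denominator, while the second term is an algebraic integer. So the bracket is nonzero. If $P$ is empty, the bracket is $\bar\chi(n')-n'$, which vanishes exactly when $n'=1$. This proves the claim.

The set $\XX_{m,n}$ is Galois stable, so the projection of $\widetilde\T_{m,n}$ to $\U_m$ is $\T_{m,n}$. Every odd $\chi$ of conductor $k$ lies in $\XX_{k,n}$. Restricting $h$ to the elements of order $k$, we see that all $\varphi(m)/2$ odd characters occur in the Lie algebra of $\widetilde\T_{m,n}$. Finally, the center of a connected reductive group maps onto each of its quotient tori.
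\end{proof}

\section{Good reduction}\label{good}

In this section we prove Proposition \ref{Pgood}. We assume (A1), $\ell\nmid m$ and $m>n$. The letter $a$ denotes a unit modulo $m$, represented in $(0,m)$, and $n_a=n_{a/m}$.

\begin{sect}
The curve $C=C_{f,m}$ has a smooth projective model over $\Z_\ell$, with special fiber $\bar C$. The action of $\mu_m$ splits its de Rham cohomology into summands. Let $H_a$ be the summand that transforms like $y^{-a}$. It is free of rank $n-1$, and the holomorphic forms make up a direct summand $\Fil_a$ of rank $n_a$. The crystalline Frobenius $\Phi$ is $\Z_\ell$-linear, maps $H_a$ to $H_{\ell a}$, and satisfies \cite{Mazur}
\begin{equation}\label{strong}
\Phi(\Fil_a)\subset\ell H_{\ell a},\qquad H_{\ell a}=\Phi(H_a)+\ell^{-1}\Phi(\Fil_a).
\end{equation}
In particular, the determinant of $\Phi:H_a\to H_{\ell a}$ has valuation $n_a$.

Let $Z\subset\bar C$ be the set where $y=0$. The space $\H^1(\bar C,\OO)$ consists of principal parts along $Z$, modulo those of functions regular outside $Z$. For $q\in\F_\ell[x,1/f]$, the function $y^{-a}q$ is regular along $Z$ if and only if $q\in f\F_\ell[x]$. It is regular outside $Z$ if and only if $\deg q\le n_a$. Hence
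\begin{equation}\label{principal}
\H^1(\bar C,\OO)_a=\F_\ell[x,1/f]\big/\bigl(f\F_\ell[x]+\{q\mid\deg q\le n_a\}\bigr).
\end{equation}
If $n_a=0$, this identifies $H_a/\ell H_a$ with the space $R$ of Section \ref{proofs}, which depends on neither $a$ nor $m$.

Write $\ell a=cm+a'$ with $0<a'<m$. Then $c$ is the first digit of $a/m$ in base $\ell$, and the remaining digits are those of $a'/m$. In terms of \eqref{principal}, $\Phi$ induces the map $q\mapsto f^{-c}q^\ell$.

Put $c^*=\lceil\ell/n\rceil$. Since $\ell>\ell_0$, we have $n_a=0$ if the first digit of $a/m$ lies in $\CC$, and $n_a=1$ if it is $c^*$. The map $q\mapsto q^\ell$ is a linear automorphism of $R$. Let $v_c\in R$ be the preimage of $I_c$. By (A1), the $v_c$ with $c\in\CC$ are in general position.
\end{sect}

\begin{lem}\label{step}
There are a vector $b\in R$ and linear maps $\Psi_c:R\to R$, $c\in\CC$, depending only on $f$ and $\ell$, with the following property. Suppose that the expansion of $a/m$ begins with $c,c^*,c'$, where $c,c'\in\CC$. Then:
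\begin{itemize}
\item[(i)] $\Phi^2:H_a\to H_{\ell^2a}$ reduces to $\Psi_c$, and $\ker\Psi_c=\F_\ell v_c$;
\item[(ii)] $\ell^{-1}\Phi(\Fil_{\ell a})$ reduces to $\F_\ell b$, and $R=\Psi_c(R)\oplus\F_\ell b$.
\end{itemize}
\end{lem}

\begin{proof}
The reduction of $\Phi^2$ is $q\mapsto f^{-c\ell-c^*}q^{\ell^2}$, and we take this as $\Psi_c$. Its kernel is a line, because $\det\Phi^2$ has valuation $n_a+n_{\ell a}=1$. Represent $v_c$ by a polynomial $q$ with $q^\ell\equiv I_c\pmod f$. The polynomial $q^\ell-I_c$ vanishes at the roots of $f$ and has derivative $-f^c$, so it is divisible by $f^{c+1}$. Thus $f^{-c}q^\ell$ is congruent modulo $f\F_\ell[x]$ to $f^{-c}I_c$, which has degree $1$. By \eqref{principal}, its class in $\H^1(\bar C,\OO)_{\ell a}$ is zero. This proves (i).

Let $a'$ and $a''$ represent $\ell a$ and $\ell^2a$. The form $\omega=dx/y^{a'}$ generates $\Fil_{\ell a}$. Outside $Z$, lift Frobenius modulo $\ell^2$ by
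$$x\mapsto x^\ell,\qquad y\mapsto y^\ell\bigl(f(x^\ell)/f(x)^\ell\bigr)^{1/m}.$$
Near $Z$, lift it by $y\mapsto y^\ell$ and $x\mapsto x^\ell+\ell\Delta$, where
$$\Delta=\frac{f(x)^\ell-f(x^\ell)}{\ell f'(x)^\ell}.$$
The image of $\ell^{-1}\Phi(\omega)$ in $\H^1(\bar C,\OO)$ is obtained by pairing the difference of the two lifts, divided by $\ell$, with the Frobenius pullback of $\omega$ \cite[\S2]{DI}. Up to sign it is the principal part along $Z$ of
$$y^{-\ell a'}\Delta=y^{-a''}f^{-c^*}\Delta.$$
The corresponding vector $b\in R$ does not involve $a$ or $m$. The direct sum decomposition follows from \eqref{strong}.
\end{proof}

\begin{sect}\label{word}
Let $\Sigma$ be the finite set of pairs $(S,S')$ of nonzero subspaces of $R$ with $\dim S+\dim S'=n-1$. For $c\in\CC$ define a partial map $\tau_c:\Sigma\to\Sigma$ by
$$\tau_c(S,S')=\begin{cases}
(\Psi_cS+\F_\ell b,\ \Psi_cS')&\text{if }v_c\in S,\ v_c\notin S',\\
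(\Psi_cS,\ \Psi_cS'+\F_\ell b)&\text{if }v_c\notin S,\ v_c\in S'.
\end{cases}$$
In all other cases it is undefined. By general position, $S\cup S'$ contains at most $n-1$ of the $n$ vectors $v_c$. So at each element of $\Sigma$ some $\tau_c$ is undefined. Applying a suitable $\tau_c$ therefore reduces the size of any nonempty subset of $\Sigma$. Hence there are $c_1,\dots,c_t\in\CC$, with $t\le\#\Sigma$, such that $\tau_{c_t}\circ\dots\circ\tau_{c_1}$ is nowhere defined.

By Lemma \ref{units}(ii), there is an $m_0$ such that for $m>m_0$ every string of at most $2\#\Sigma+1$ digits begins the expansion of some $a/m$ with $(a,m)=1$. This $m_0$ depends only on $n$ and $\ell$.
\end{sect}

\begin{proof}[Proof of Proposition \ref{Pgood}]
Let $m>m_0$. Choose $a$ such that the expansion of $a/m$ begins with
$$c_1,\,c^*,\,c_2,\,c^*,\,\dots,\,c_t,\,c^*,\,c_1,$$
and put $a_i=\ell^ia$ for $i\in\Z$.

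Since the reduction is good, all elements of $D=D(f,m)$ are defined over the maximal unramified extension of $\Q_\ell$. Their span over that field is Galois stable, so it descends to a product of semisimple algebras $D_a\subset\End(H_a\otimes\Q_\ell)$. Each $D_a$ has dimension $[D:\Q(\zeta_m)]$ and preserves $\Fil_a\otimes\Q_\ell$. Endomorphisms commute with the semilinear crystalline Frobenius, so $\Phi D_a\Phi^{-1}=D_{\ell a}$.

Suppose that $D\ne\Q(\zeta_m)$. The algebra $D_{a_1}$ acts on the line $\Fil_{a_1}\otimes\Q_\ell$, so it has a central idempotent $\epsilon_1\ne0,1$. Define $\epsilon_i\in D_{a_i}$ for all $i$ by $\epsilon_{i+1}=\Phi\epsilon_i\Phi^{-1}$. There are finitely many central idempotents, so this sequence is periodic. Let $M_i$ and $M'_i$ be the intersections of $H_{a_i}$ with the image and the kernel of $\epsilon_i$. These submodules are saturated. The ranks of $M_i\cap\Fil_{a_i}$ and $M_i'\cap\Fil_{a_i}$ add up to $n_{a_i}$.

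By \eqref{strong},
\begin{equation}\label{det}
\mathrm{ord}_\ell\det(\Phi:M_i\to M_{i+1})\ge\mathrm{rank}(M_i\cap\Fil_{a_i}),
\end{equation}
and likewise for $M'_i$. Add these inequalities for $M$ and $M'$ over a period of length $r$. The left sides add up to the valuation of the determinant of $\Phi^r$ on $H_{a_0}$, which is $\sum n_{a_i}$. The right sides have the same sum. So equality holds in \eqref{det} for all $i$, for both $M$ and $M'$.

For $0\le i\le t$, let $(S_i,S'_i)\in\Sigma$ be the reduction of $(M_{2i},M'_{2i})$. Fix $i<t$ and put $c=c_{i+1}$. The line $\Fil_{a_{2i+1}}$ lies in $M_{2i+1}$ or in $M'_{2i+1}$, say in the first. By the equality in \eqref{det}, $\Phi^2:M'_{2i}\to M'_{2i+2}$ is bijective. Hence $v_c\notin S'_i$ and $S'_{i+1}=\Psi_cS'_i$. By saturation and Lemma \ref{step}, $S_{i+1}$ contains $\Psi_cS_i\oplus\F_\ell b$. Since $\dim S_{i+1}=\dim S_i$, we get $v_c\in S_i$ and $S_{i+1}=\Psi_cS_i\oplus\F_\ell b$.

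Thus $(S_{i+1},S'_{i+1})=\tau_{c_{i+1}}(S_i,S'_i)$ for all $i<t$. This contradicts the choice of $c_1,\dots,c_t$ in Subsection \ref{word}.
\end{proof}

\section{Wild reduction}\label{wild}

We keep the hypotheses of Proposition \ref{Pwild}; in both cases $\ell>2n$ and $\ell\mid m$. Let $v$ be the valuation of $\bar\Q_\ell$ with $v(\ell)=1$, and let $K$ be the maximal tamely ramified extension of $\Q_\ell$. The field $K$ contains $\zeta_\ell$ and the roots $\beta$ of $f'$. The following statements hold in both cases.
\begin{itemize}
\item[(W1)] The polynomial $f'$ is irreducible over $\Q_\ell$. All differences $\beta-\beta'$ of distinct roots have the same valuation $r$, and $v(f''(\beta))+2r\le1+v(f(\beta))$.
\item[(W2)] If $\beta\ne\beta'$, some power $z$ of $f(\beta)/f(\beta')$ has $v(z-1)\in\{1,1/(n-1)\}$.
\end{itemize}
For an admissible prime they follow from the definition, with $r=0$. For a trinomial, $f'=nx^{n-1}+A$ gives $r=v(\beta)=1/(n-1)$ and $v(f''(\beta))=(n-2)r$, while $f(\beta)=B+\frac{n-1}nA\beta$.

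Let $P=\Gal(\bar\Q_\ell/K(\zeta_m))$, a pro-$\ell$ group. Let $\kappa_\beta:P\to\mu_m$ be the Kummer character of $f(\beta)$.

\begin{lem}\label{kummer}
The characters $\kappa_\beta$ are distinct.
\end{lem}

\begin{proof}
Otherwise some $z$ as in (W2) is an $\ell$th power in $K(\zeta_m)$. This extension of $K$ is cyclic, and its only possible subextension of degree $\ell$ is $K(\zeta_{\ell^2})$. By Kummer theory, $\xi z=t^\ell$ with $\xi\in\mu_\ell$ and $t\in K$. Then $v(t^\ell-1)$ is $1$, $1/(n-1)$ or $1/(\ell-1)$. Being at most $1$, it equals $\ell v(t-1)$. This is impossible, since denominators in the value group of $K$ are prime to $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pwild}]
Put $\lambda=\zeta_\ell-1$. For each $\beta$ choose $\rho\in K$ with $\rho^2=2m\lambda f(\beta)/f''(\beta)$. By (W1), $v(\rho)>r$. For each $\eta$ with $\eta^m=f(\beta)$, substitute
$$x=\beta+\rho X,\qquad y=\eta(1+\lambda Y).$$
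Integrating $f'(\beta+t)=f''(\beta)\,t\prod_{\beta'\ne\beta}(1+t/(\beta-\beta'))$ and using $\ell>n$, we find
$$f(x)=f(\beta)\bigl(1+m\lambda(X^2+\cdots)\bigr).$$
Since $\lambda^{\ell-1}/\ell$ has residue $-1$, we also have
$$y^m=f(\beta)\bigl(1+m\lambda(Y-Y^\ell+\cdots)\bigr).$$
In both formulas the dots stand for terms whose coefficients have positive valuation. So the part of $C_{f,m}$ where $X$ and $Y$ are integral has the smooth reduction $X^2=Y-Y^\ell$, of genus $(\ell-1)/2$. These parts are disjoint for different pairs $(\beta,\eta\mu_\ell)$. They therefore give distinct components of the stable reduction.

For a fixed $\beta$, the group $\mu_m$ permutes these components transitively. The stabilizer $\mu_\ell$ acts by translations of $Y$, and each of its nontrivial characters occurs once in the first cohomology of the component. Hence each faithful character of $\mu_m$ occurs once in the sum of the cohomology groups. Let $B_\beta$ be the corresponding factor of the product of the jacobians. It has dimension $\varphi(m)/2$ and multiplication by $E=\Q(\zeta_m)$. Thus it has no $\delta$-stable abelian subvarieties other than $0$ and itself, and $E$ is its own centralizer in $\End^0(B_\beta)$.

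The dimensions of the $B_\beta$ add up to that of $J=J^{(f,m)}$. So $J$ has potentially good reduction, isogenous to $\prod_\beta B_\beta$ \cite[Ch.~9]{BLR}. For $p\ne\ell$ we get a decomposition of rational Tate modules $V_p(J)=\bigoplus V_p(B_\beta)$. The local Galois group acts on it through its action on the stable reduction. By (W1), it permutes the summands transitively.

An element $\sigma\in P$ fixes $\beta$, $\rho$, $\lambda$ and the residue field, and multiplies $\eta$ by $\kappa_\beta(\sigma)$. It therefore acts on $B_\beta$ as the element $\kappa_\beta(\sigma)$ of $\mu_m$. By Lemma \ref{kummer}, $V_p(J)\otimes\bar\Q_p$ is a sum of distinct characters of $\mu_m\times P$.

Let $J_1\ne0$ be a $\delta$-stable abelian subvariety of $J$ defined over $\Q$. Its reduction maps to each $B_\beta$ either trivially or surjectively. Since the characters are distinct, $V_p(J_1)$ is a sum of some of the $V_p(B_\beta)$. By transitivity, $J_1=J$.

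By Lemma \ref{units}(iii), $n_\alpha=1$ for some $\alpha$ of order $m$. The algebra $D=D(f,m)$ acts on the corresponding line of holomorphic forms through one simple factor, which must be a field. The line is defined over $\Q$, so this factor cuts out a subvariety $J_1$ as above. Hence $D$ is itself a field, of degree at most $n-1<\ell$ over $E$. The pro-$\ell$ group $P$ acts on $D$ by $E$-automorphisms, and so acts trivially. Thus $D$ commutes with $\mu_m\times P$ and preserves each $B_\beta$. It acts there through $E$, so $D=E$.
\end{proof}

\section{Explicit formulas for trinomials}\label{explicit}

\begin{sect}
We keep the hypotheses of Proposition \ref{Ptri}. Let $K$ be obtained from the completed maximal unramified extension of $\Q_\ell$ by adjoining $\varpi$ with $\varpi^{mn}=B$. The substitution $x=\varpi^mX$, $y=\varpi^nY$ turns $C_{f,m}$ into
$$Y^m=1+X^n+\tau X,\qquad v(\tau)=1/n .$$
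This curve has good reduction $Y^m=1+X^n$, and all endomorphisms of its jacobian are defined over $K$. A generator of inertia acts on the special fiber by
$$g:(X,Y)\mapsto(\xi^mX,\xi^nY),$$
where $\xi$ is a primitive $mn$th root of unity. The reduction of $D(f,m)$ is therefore normalized by $g$ \cite{ST}.

The Berthelot--Ogus isomorphism identifies the de Rham cohomology over $K$ with that of the curve with $\tau=0$. It is compatible with reduction of endomorphisms, and it is given by the Taylor series of the Gauss--Manin connection \cite[\S\S2--3]{BO}.

Choose $\alpha=a/m$ of order $m$ with $0<n_\alpha<d_\alpha$, and let $H_\alpha$ be the corresponding summand over $\bar K$. It has a basis consisting of the classes
$$\ee_s=[X^{s-1}(1+X^n)^{-\alpha}dX],\qquad 1\le s\le n-1,\quad s\ne n\alpha .$$
These are eigenvectors of $g$ with the distinct eigenvalues $\xi^{ms-na}$. The Hodge subspace $\Fil_\alpha$ is spanned by
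$$\omega_j=X^{j-1}(1+X^n+\tau X)^{-\alpha}dX,\qquad1\le j\le n_\alpha .$$

Write $(z)_r=z(z+1)\cdots(z+r-1)$. For $1\le s<n$ and $0\le k\le r$, integration by parts gives
$$(\alpha)_r\,[X^{s+nk-1}(1+X^n)^{-\alpha-r}dX]=(s/n)_k\,(\alpha-s/n)_{r-k}\,\ee_s .$$
For $s=n$ the form on the left is exact. Expanding in powers of $\tau$, we obtain $\omega_j=\sum_st_{js}\ee_s$ with
\begin{equation}\label{period}
t_{js}=\sum_{\substack{r,k\ge0\\ j+r=s+nk}}\frac{(-\tau)^r}{r!}\,(s/n)_k\,(\alpha-s/n)_{r-k}.
\end{equation}
\end{sect}

\begin{lem}\label{diagonal}
An endomorphism $\phi$ of $H_\alpha$ that commutes with $g$ and preserves $\Fil_\alpha$ is a scalar.
\end{lem}

\begin{proof}
Write $\phi\ee_s=\phi_s\ee_s$ and $q=n_\alpha$. The numbers $\alpha$ and $s/n$ are $\ell$-integral, and $v(\tau^r/r!)>0$ for $r>0$. So the matrix $(t_{js})_{j,s\le q}$ reduces to the identity. Hence $\Fil_\alpha$ projects isomorphically onto the first $q$ coordinates, and it contains a vector
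$$w=\sum_j\lambda_j\omega_j=\ee_q+\sum_{s>n\alpha}w_s\ee_s$$
with all $\lambda_j$ integral and $\lambda_q$ a unit.

Fix $s>n\alpha$ and put $r_0=s-q<n$. The term of \eqref{period} with $j=q$ and $k=0$ is
$$(-\tau)^{r_0}(\alpha-s/n)_{r_0}/r_0!,$$
which is nonzero because $-1<\alpha-s/n<0$. Every other term with $j\le q$ has $r>r_0$ and $r-k\ge r_0$. Its valuation exceeds that of the displayed term by at least $(r-r_0)/n-v(r!)$. This is clearly positive if $r<\ell$. If $r\ge\ell>2n$, then
$$(r-r_0)/n>r/(2n)\ge r/(\ell-1)>v(r!).$$
So $w_s\ne0$ for all $s>n\alpha$.

Since $\phi w\in\Fil_\alpha$, we have $\phi w=\phi_qw$. Thus $\phi_s$ is constant for $s\ge n_\alpha$.

The cup product makes $H_{-\alpha}$ dual to $H_\alpha$. It pairs the indices $s$ and $n-s$, and $\Fil_{-\alpha}$ is the annihilator of $\Fil_\alpha$. Applying the same argument to the transpose of $\phi$, we see that $\phi_s$ is constant for $s\le n-n_{-\alpha}$. Both ranges contain $n_\alpha$, so $\phi$ is a scalar.
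\end{proof}

\begin{proof}[Proof of Proposition \ref{Ptri}]
Let $D_\alpha\subset\End(H_\alpha)$ be the $\bar K$-span of $D(f,m)$. It is semisimple of dimension $[D(f,m):\Q(\zeta_m)]$, preserves $\Fil_\alpha$, and is normalized by $g$. By Lemma \ref{diagonal}, only its scalars commute with $g$. So $g$ permutes its simple factors transitively. These factors are one-dimensional, because every automorphism of a larger matrix algebra fixes a nonscalar element.

If there were more than one factor, $g$ would permute the corresponding summands of $H_\alpha$ without fixing any, and its trace would be zero. But this trace is $-\xi^{-na}$ if $m\nmid n$, and $-\xi^{-na}(1+\xi^{na})$ if $m\mid n$. It is nonzero, since $\xi^{na}$ has order $m\ge3$. Hence $D_\alpha=\bar K$.
\end{proof}

\end{document}
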